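\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\eps}{\varepsilon}

\title{The gap of a pair of Lagrangian cobordisms\\ and a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using filtered Legendrian contact homology, Entov and Polterovich found a sharp bound on the gap of a pair of disjoint exact Lagrangian cobordisms in the symplectization of a 1-jet space. We prove their bound by closing the cobordisms up in a cotangent bundle and applying one finite-dimensional minimax. The same argument gives an integral form of the bound under weaker hypotheses.
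\end{abstract}

\tableofcontents

\section{Introduction and statement of the theorem}

The subject of this note is a constraint on isotopies of Lagrangian cobordisms discovered by M.~Entov and L.~Polterovich \cite{EP}. Our aim is to give it a short and elementary proof.

Fix a closed connected manifold $Q$ of positive dimension and numbers $0<s_-<s_+$. Equip $J^1Q=T^*Q\times\R$ with the contact form $\lambda=dz-p\,dq$, and equip
\[
M:=J^1Q\times[s_-,s_+]
\]
with the symplectic form $d(s\lambda)$. An \emph{exact Lagrangian cobordism} is a compact Lagrangian submanifold $Y\subset M$, with boundary in $\partial M$, which has two properties. First, near each end of $M$ it is a cylinder over a Legendrian submanifold. Second, $s\lambda|_Y=df$, where $f=0$ near $s=s_-$ and $f$ equals a constant $A_Y$ near $s=s_+$. Following \cite{EP}, an ordered disjoint union $Y=Y_0\sqcup Y_1$ of two such cobordisms is called \emph{two-part-exact}, and its \emph{gap} is
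\[
G_Y:=A_{Y_1}-A_{Y_0}.
\]

Given a smooth positive function $F$ on $Q$, put
\[
a:=\min_Q F,\qquad L_0:=j^10\times[s_-,s_+],\qquad L_1:=j^1F\times[s_-,s_+].
\]
The following is \cite[Theorem 1.1]{EP}. There $F$ is also required to be Morse, which we shall not need.

\begin{thm}\label{thm-main}
Let $\kappa>0$ and $s_-<s_0<s_1<s_+$. Suppose that $\tL=\tL_0\sqcup\tL_1$ is obtained from $L_0\sqcup L_1$ by an isotopy of two-part-exact Lagrangian cobordisms in $M$ which is fixed near $\partial M$. Suppose also that, for some $\delta>0$, the part of $\tL$ lying over $[s_0-\delta,s_1+\delta]$ is the cylinder over $j^10\sqcup j^1(F+\kappa)$. Then
\begin{equation}\label{eq-main}
G_{\tL}<(s_+-s_-)\,a-(s_1-s_0)(a+\kappa).
\end{equation}
\end{thm}

The proof occupies Section~\ref{sec-proofs}. A stronger statement is given in Theorem~\ref{thm-integral}, and sharpness is discussed in Example~\ref{exam-sharp}. The mechanism can already be seen in the following special case.

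\begin{exam}\label{exam-graph}
One can identify $M$ with $T^*(Q\times[s_-,s_+])$ so that $L_0$ becomes the zero section and $L_1$ the graph of $d(sF)$; see Section~\ref{subsec-cotangent}. Suppose that $\tL_0=L_0$ and that $\tL_1$ is still the graph of some $dg$. We may take $g=sF$ near $s=s_-$, and then $g=sF-G_{\tL}$ near $s=s_+$.

Since $\tL_0$ and $\tL_1$ are disjoint, $g$ has no critical points, so it attains its minimum only on the boundary. It cannot do so at $s=s_+$, where $\partial_sg=F>0$. Hence $s_-a<s_+a-G_{\tL}$. This is \eqref{eq-main} without the last term.
\end{exam}

In \cite{EP}, Theorem~\ref{thm-main} is deduced from a general theory of the morphisms of persistence modules that cobordisms induce on filtered Legendrian contact homology. That route needs action estimates for pseudo-holomorphic disks, a bifurcation analysis along the isotopy, a gluing theorem for concatenations, and Floer's comparison with Morse theory. Related inequalities for cobordisms were obtained, also by holomorphic methods, by Sabloff and Traynor \cite{ST17} and by Chantraine, Colin and Dimitroglou Rizell \cite{CCD}; see \cite{DS} for a different class of cobordisms. Generating functions were brought into the study of cobordisms between Legendrians in \cite{ST13}.

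Our proof has three steps.
\begin{enumerate}
\item A minimax for generating functions replaces the minimum used in Example~\ref{exam-graph} (Lemma~\ref{lem-min}).
\item We join the two ends of each cobordism by an explicit graph and obtain closed Lagrangians in $T^*(Q\times S^1)$. Step 1 then gives $G_{\tL}\le(s_+-s_-)a$ (Proposition~\ref{prop-gap}).
\item Inside the cylindrical layer we push $\tL_1$ down towards $\tL_0$. This raises the gap by more than $(s_1-s_0)(a+\kappa)$, and Step 2 applied to the new pair gives \eqref{eq-main}.
\end{enumerate}
Apart from standard facts, we use only Brouwer's theorem and the classical existence theorem for generating functions. A proof of the latter is recalled in the appendix, so the argument can be checked from first principles.

\section{Preliminaries}

We write $\alpha$ for the canonical 1-form on a cotangent bundle. A \emph{primitive} of a Lagrangian $K$ in a cotangent bundle is a function $\varphi:K\to\R$ with $d\varphi=\alpha|_K$.

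\subsection{Cobordisms in a cotangent bundle}\label{subsec-cotangent}

As in \cite{ST13}, we use the diffeomorphism
\[
\Psi:M\to T^*(Q\times[s_-,s_+]),\qquad
\Psi(q,p,z,s)=\big((q,s),\ sp\,dq+z\,ds\big).
\]
It satisfies
\begin{equation}\label{eq-psi}
\Psi^*\alpha=d(sz)-s\lambda .
\end{equation}
Thus, if $s\lambda|_Y=df$, then $\Psi(Y)$ is Lagrangian with primitive $sz-f$. For a function $u$ on $Q$, the map $\Psi$ takes the cylinder over $j^1u$ to the graph of $d(su)$, and $sz=su$ on this cylinder.

\subsection{Generating functions}

Let $N$ be a closed connected manifold. Call a Lagrangian $K\subset T^*N$ \emph{standard} if it is the image of the zero section under a compactly supported Hamiltonian isotopy.

Recall that an isotopy of closed exact Lagrangians is induced by a Hamiltonian isotopy. Indeed, if the embeddings $e_\tau$ satisfy $e_\tau^*\alpha=d\varphi_\tau$, then Cartan's formula gives $e_\tau^*(\iota_{\dot e_\tau}d\alpha)=d(\dot\varphi_\tau-\alpha(\dot e_\tau))$. Up to sign, any compactly supported extension of $\dot\varphi_\tau-\alpha(\dot e_\tau)$ is a suitable Hamiltonian. In particular, a Lagrangian joined to the graph of an exact form by such an isotopy is standard.

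The next statement is a weak form of the existence theorem for generating functions quadratic at infinity.

\begin{thm}[Laudenbach--Sikorav \cite{LS}, Sikorav \cite{Sik}]\label{thm-gf}
Let $K\subset T^*N$ be standard, with a primitive $\varphi$. Then there are a smooth function $S(x,\xi)$ on some $N\times\R^m$ and a non-degenerate quadratic form $B(\xi)$ such that:
\begin{itemize}
\item[(i)] $S-B$ and $\partial_\xi(S-B)$ are bounded;
\item[(ii)] if $\partial_\xi S(x,\xi)=0$, then the point $y=(x,\partial_xS(x,\xi))$ lies on $K$, and $S(x,\xi)=\varphi(y)$.
\end{itemize}
\end{thm}

\section{Main results}

\subsection{Bounds on the gap}

\begin{defin}
A two-part-exact Lagrangian cobordism $Y=Y_0\sqcup Y_1\subset M$ is \emph{admissible} if each $Y_i$ is joined to $L_i$ by an isotopy of exact Lagrangian cobordisms fixed near $\partial M$. The two parts may meet during these isotopies.
\end{defin}

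The cobordism $\tL$ of Theorem~\ref{thm-main} is admissible.

\begin{prop}\label{prop-gap}
Every admissible $Y$ satisfies $G_Y\le(s_+-s_-)\,a$.
\end{prop}

This estimate improves itself. Let $b_Y(s)\in(0,+\infty]$ be the length of the shortest Reeb chord from $Y_0$ to $Y_1$ at level $s$:
\[
b_Y(s):=\inf\{\,t>0:\ (q,p,z,s)\in Y_0,\ (q,p,z+t,s)\in Y_1\ \text{for some }(q,p,z)\,\}.
\]
Since $Y_0$ and $Y_1$ are compact and disjoint, $b_Y$ is positive and lower semicontinuous.

\begin{thm}\label{thm-integral}
Every admissible $Y$ satisfies
\[
G_Y+\int_{s_-}^{s_+}b_Y(s)\,ds\ \le\ (s_+-s_-)\,a .
\]
\end{thm}

\subsection{Additional comments}

\begin{rem}
Theorem~\ref{thm-integral} contains Theorem~\ref{thm-main}, because $b_{\tL}=a+\kappa$ on $[s_0,s_1]$ and $b_{\tL}>0$ elsewhere. It needs no cylindrical layer and no non-degeneracy. It may be viewed as the higher-dimensional form of the area identity in \cite[Example 1.2]{EP}.

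The results of \cite[Section 3]{EP} on the ``retreat'' are statements about contact homology itself, for general Legendrians in general contactizations. We neither use nor reprove them.
\end{rem}

\begin{rem}
The tools below are known. Lemma~\ref{lem-min} is a special case of Viterbo's reduction inequality \cite[Proposition 5.1]{Vit}, and we prove it by Rabinowitz's saddle point argument \cite{Rab}. Differences of generating functions were used for two-component links by Traynor \cite{Tr}, and it is remarked in \cite{ST17} that the capacities of that paper have a generating function version. Lagrangian cylinders were completed to closed Lagrangians, in a different way, in \cite{Moh,EP17}. The vertical shift of Section~\ref{subsec-push} appears in \cite[Example 4.11]{EP}, where it shows that the bound is sharp.

What we add is the closing-up with controlled action in Section~\ref{subsec-close}, and the observation that the same shift also \emph{proves} the bound. Because of this, $\tL$ never has to be cut into pieces.
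\end{rem}

\section{Proofs}\label{sec-proofs}

\subsection{A minimum principle}

\begin{lem}\label{lem-min}
Let $K_0,K_1\subset T^*N$ be standard, with primitives $\varphi_0,\varphi_1$. Suppose that the fiber over some $x_*\in N$ meets each $K_i$ in a single point $y_i$, and put $v:=\varphi_1(y_1)-\varphi_0(y_0)$. Then there is a point $y\in K_0\cap K_1$ with
\[
\varphi_1(y)-\varphi_0(y)\le v .
\]
\end{lem}

\begin{proof}
Take $S_i,B_i$ from Theorem~\ref{thm-gf}, and consider
\[
D(x,\xi):=S_1(x,\xi_1)-S_0(x,\xi_0),\qquad \xi=(\xi_0,\xi_1)\in E:=\R^{m_0}\times\R^{m_1}.
\]
By (ii), every critical value of $D$ equals $\varphi_1(y)-\varphi_0(y)$ for some $y\in K_0\cap K_1$. Also by (ii), the restriction of $D$ to $\{x_*\}\times E$ has no critical value other than $v$.

Choose a Euclidean structure and an orthogonal splitting $E=E^+\oplus E^-$ in which $B:=B_1(\xi_1)-B_0(\xi_0)$ equals $|\xi^+|^2-|\xi^-|^2$. By (i), there is a constant $C$ with $|D-B|\le C$ and $|\partial_\xi D|\ge2|\xi|-C$. Let $\Delta\subset E^-$ be the closed ball about $0$ of radius $R$, where $R^2>2C$. Set
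\[
c:=\inf_\gamma\ \max_\Delta\, D\circ\gamma,
\]
the infimum being taken over all continuous $\gamma:\Delta\to N\times E$ with $\gamma(\xi)=(x_*,\xi)$ on $\partial\Delta$. Define $c_*$ in the same way, using only maps into $\{x_*\}\times E$. Clearly $c\le c_*<+\infty$.

By Brouwer's theorem the $E^-$-component of any $\gamma$ vanishes somewhere, and $D\ge-C$ at such a point. Therefore
\[
c\ \ge\ -C\ >\ C-R^2,\qquad\text{whereas}\qquad D\le C-R^2\ \text{ on }\{x_*\}\times\partial\Delta .
\]

We claim that $c$ is a critical value of $D$. Suppose not, and fix a metric on $N$. As $N$ is compact and $|\partial_\xi D|\ge2|\xi|-C$, there is $\eps>0$ such that $|\nabla D|\ge\eps$ on $\{|D-c|\le2\eps\}$ and $c-2\eps>C-R^2$. Cut off the field $-\nabla D/|\nabla D|^2$ so that it is unchanged on $\{|D-c|\le\eps\}$ and vanishes outside $\{|D-c|\le2\eps\}$. The resulting field is bounded, hence complete. Its time-$2\eps$ map fixes $\{x_*\}\times\partial\Delta$ and sends $\{D\le c+\eps\}$ into $\{D\le c-\eps\}$. This contradicts the definition of $c$.

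The same reasoning shows that $c_*$ is a critical value of $D|_{\{x_*\}\times E}$, so $c_*=v$. Thus $D$ has a critical value $c\le v$.
\end{proof}

\subsection{Closing up the cobordisms}\label{subsec-close}

\begin{proof}[Proof of Proposition~\ref{prop-gap}]
Assume the contrary, that is,
\[
v:=s_+a-G_Y<s_-a .
\]
Choose $0<\eps<s_-$ with $v<(s_--\eps)a$, and put
\[
\ell:=s_+-s_-+\eps,\qquad N:=Q\times(\R/\ell\Z).
\]
Then $N$ is the union of $Q\times[s_-,s_+]$ and the \emph{bridge} $Q\times[s_+,s_++\eps]$, whose right end is glued to $s=s_-$. Let $\chi:[s_+,s_++\eps]\to[0,1]$ be a smooth function equal to $0$ near $s_+$ and to $1$ near $s_++\eps$.

Write $F_0:=0$ and $F_1:=F$, and let $Y_i^\tau$, $0\le\tau\le1$, be the given isotopy from $L_i$ to $Y_i$. By Section~\ref{subsec-cotangent}, near both ends $\Psi(Y_i^\tau)$ is the graph of $d(sF_i)$. It has a primitive equal to $sF_i$ near $s=s_-$ and to $sF_i-A_{Y_i^\tau}$ near $s=s_+$. The function
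\[
g_i^\tau:=(1-\chi(s))\,\big(sF_i-A_{Y_i^\tau}\big)+\chi(s)\,(s-\ell)F_i
\]
on the bridge continues this primitive smoothly across both seams. Hence
\[
K_i^\tau:=\Psi(Y_i^\tau)\cup\operatorname{graph}(dg_i^\tau)\subset T^*N
\]
is an isotopy of closed embedded exact Lagrangians, with primitives equal to $g_i^\tau$ over the bridge. Since $K_i^0$ is the graph of an exact form, $K_i:=K_i^1$ is standard. Denote its primitive by $\varphi_i$.

Pick $q_*\in Q$ with $F(q_*)=a$, and let $x_*:=(q_*,s_+)$. The fiber over $x_*$ meets each $K_i$ once, and the difference of the primitives at these two points is $s_+a-G_Y=v$. By Lemma~\ref{lem-min}, there is $y\in K_0\cap K_1$ with $\varphi_1(y)-\varphi_0(y)\le v$.

Since $Y_0\cap Y_1=\emptyset$, the point $y$ lies over some $(q,s)$ with $s_+<s<s_++\eps$. So $\varphi_1(y)-\varphi_0(y)=(g_1^1-g_0^1)(q,s)$ is a convex combination of the two numbers
\[
sF(q)-G_Y>s_+a-G_Y=v,\qquad (s-\ell)F(q)>(s_--\eps)a>v .
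\]
This is a contradiction.
\end{proof}

\subsection{Raising the gap}\label{subsec-push}

For a smooth function $\beta$ with compact support in $(s_-,s_+)$, define
\[
\sigma_\beta:M\to M,\qquad \sigma_\beta(q,p,z,s):=(q,p,z-\beta(s),s).
\]
This map is the identity near $\partial M$, and $\sigma_\beta^*(s\lambda)=s\lambda-s\beta'(s)\,ds$. Hence it takes an exact Lagrangian cobordism $Y_1$ to another one, and
\begin{equation}\label{eq-shift}
A_{\sigma_\beta(Y_1)}=A_{Y_1}-\int s\beta'(s)\,ds=A_{Y_1}+\int\beta(s)\,ds .
\end{equation}

\begin{lem}\label{lem-push}
If $Y$ is admissible and $0\le\beta<b_Y$, then $G_Y+\int\beta\,ds\le(s_+-s_-)\,a$.
\end{lem}

\begin{proof}
A common point of $Y_0$ and $\sigma_\beta(Y_1)$ at level $s$ would be either a point of $Y_0\cap Y_1$, if $\beta(s)=0$, or the start of a chord from $Y_0$ to $Y_1$ of length $\beta(s)<b_Y(s)$. Both are impossible. The isotopy $\sigma_{t\beta}(Y_1)$, $0\le t\le1$, now shows that $Y_0\sqcup\sigma_\beta(Y_1)$ is admissible. By \eqref{eq-shift} its gap is $G_Y+\int\beta\,ds$. Apply Proposition~\ref{prop-gap}.
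\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-integral}]
The positive lower semicontinuous function $b_Y$ is an increasing limit of positive continuous functions. So $\int b_Y\,ds$ is the supremum of $\int\beta\,ds$ over the functions $\beta$ allowed in Lemma~\ref{lem-push}.
\end{proof}

We return to the theorem of the introduction, which needs only one choice of $\beta$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Shrink $\delta$ so that $I:=(s_0-\delta,s_1+\delta)$ lies in $(s_-,s_+)$. The lengths of the Reeb chords from $j^10$ to $j^1(F+\kappa)$ are the critical values of $F+\kappa$, so $b_{\tL}=a+\kappa$ on $I$. Since $I$ is longer than $[s_0,s_1]$, there is a smooth $\beta$ with compact support in $I$ such that
\[
0\le\beta<a+\kappa,\qquad \int\beta\,ds>(s_1-s_0)(a+\kappa).
\]
Lemma~\ref{lem-push}, applied to $\tL$, yields \eqref{eq-main}.
\end{proof}

\begin{exam}[cf.\ {\cite[Example 4.11]{EP}}]\label{exam-sharp}
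Take any $\beta<a$ with compact support in $(s_-,s_+)$, now allowed to be negative. The cobordisms $L_0\sqcup\sigma_{t\beta}(L_1)$, $0\le t\le1$, form a two-part-exact isotopy. Its endpoint $Y$ has $G_Y=\int\beta\,ds$ and $b_Y=a-\beta$, so equality holds in Theorem~\ref{thm-integral}.

If $\beta=-\kappa$ near $[s_0,s_1]$, then $Y$ satisfies the hypotheses of Theorem~\ref{thm-main}. Taking $\beta$ close to $a$ on most of the remaining interval brings $G_Y$ arbitrarily close to the right-hand side of \eqref{eq-main}.
\end{exam}

\appendix
\section{Existence of generating functions}

For completeness we recall a proof of Theorem~\ref{thm-gf}. It combines Chaperon's broken trajectories \cite{Cha} with Chekanov's reduction to Euclidean space \cite{Che}; compare \cite{Bru}. Let $K$ be the image of the zero section under the time-one map $\phi$ of a compactly supported Hamiltonian $H_t$.

\medskip\noindent\emph{Passing to $\R^n$.}
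Embed $N$ in $\R^n$. The submanifold $Z:=N\times\R^n\subset T^*\R^n$ is coisotropic, and restriction of covectors $r:Z\to T^*N$ is its symplectic reduction. Let $\rho$ retract a tubular neighborhood onto $N$, and let $\nu$ be a cut-off function compactly supported in that neighborhood and equal to $1$ on $N$. Put
\[
\widehat H_t(x,p):=\nu(x)\,H_t\big(r(\rho(x),p)\big).
\]
Since $\widehat H_t|_Z=H_t\circ r$, the Hamiltonian field of $\widehat H_t$ is tangent to $Z$, and $r$ projects it to that of $H_t$.

The function $\widehat H_t$ vanishes for large $|x|$, and $|\partial_x\widehat H_t|\le\mathrm{const}\cdot(1+|p|)$. Hence the trajectories starting on the zero section exist for $0\le t\le1$ and have uniformly bounded $|p|$. Cut $\widehat H_t$ off beyond this bound. The resulting time-one map $\psi$ is compactly supported, and
\begin{equation}\label{eq-reduction}
\psi(x_0,0)\in Z\iff x_0\in N,\qquad r(\psi(x_0,0))=\phi(x_0,0)\ \text{ for }x_0\in N .
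\end{equation}

\medskip\noindent\emph{Breaking the trajectories.}
Subdivide the time interval to write $\psi=\psi_k\circ\dots\circ\psi_1$, with each $\psi_j$ compactly supported and $C^1$-close to the identity. Each $\psi_j$ is then described by a compactly supported function $u_j$ on $\R^{2n}$:
\[
\psi_j(x,p)=(X,P)\iff X-x=\partial_Pu_j(x,P),\quad p-P=\partial_xu_j(x,P).
\]
For $x\in N$, put $x_k:=x$ and
\[
S(x;\,x_0,\dots,x_{k-1},p_1,\dots,p_k):=\sum_{j=1}^k\big(\langle p_j,x_j-x_{j-1}\rangle-u_j(x_{j-1},p_j)\big).
\]
In the fiber coordinates $\xi=(p_j,\ x_j-x_{j-1})_{j=1}^k$, the sum of the scalar products is a non-degenerate quadratic form $B(\xi)$. The remaining terms are bounded together with their derivatives. This gives (i).

The vanishing of all fiber derivatives of $S$ says exactly that $(x_j,p_j)=\psi_j(x_{j-1},p_{j-1})$ for all $j$, where $p_0:=0$. At such a point $\partial_xS=p_k|_{T_xN}$. So, by \eqref{eq-reduction}, $x_0\in N$ and $y=(x,\partial_xS)=\phi(x_0,0)\in K$. The fiber-critical points are thus smoothly parametrized by $x_0\in N$, or equivalently by $y\in K$. Along this parametrization $dS=\partial_xS\,dx=\alpha|_K=d\varphi$. Since $K$ is connected, (ii) holds after adding a constant to $S$. \qed

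\end{document}
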